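\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}

\title{A short proof of extremal stability for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the extremal stability theorem of Knudsen, Miller, and Tosteson, starting from textbook sheaf theory and Hilbert's theorems on polynomial rings. The proof treats open and closed manifolds together and uses no factorization homology, Lie algebras, or spectral sequences.
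\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rational homology, near its top degree, of the configuration spaces of a $d$-manifold $M$.\footnote{As in \cite{KMT}, we take $M$ to be the interior of a compact topological manifold with possibly empty boundary. It need not be connected, orientable, or triangulable.} Let $\Conf_n(M)\subseteq M^n$ be the space of $n$-tuples of distinct points, and set
\[
B_n(M)=\Conf_n(M)/S_n,\qquad \nu_n=n(d-1)+|\pi_0(M)|.
\]
The homological stability theorems of McDuff, Segal, and Church \cite{McDuff,Segal,Church} describe the Betti numbers of $B_n(M)$ in a fixed degree. The rational homology vanishes above degree $\nu_n$, and Knudsen, Miller, and Tosteson found a second pattern by counting down from there. We write $\Q^w$ for the orientation sheaf.

\begin{theorem}[Extremal stability \cite{KMT}]\label{thm:main}
Suppose that $M$ has even dimension $d\geq2$, and put $b=\dim H_{d-1}(M;\Q^w)$. For every $i\geq0$, the function
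\[
n\mapsto\dim H_{\nu_n-i}(B_n(M);\Q)
\]
agrees for large $n$ with a quasi-polynomial of period at most $2$ and degree at most $b-1$.
\end{theorem}

In other words, one polynomial of degree at most $b-1$ gives these Betti numbers for large even $n$, and another gives them for large odd $n$. If $b=0$, both are zero.

The proof in \cite{KMT} begins with Knudsen's description of $H_*(B_n(M);\Q)$ as Lie algebra homology, which was obtained through factorization homology \cite{Knudsen}. A general stability criterion for Lie algebras then settles the case of manifolds without compact components. The remaining case is reached by puncturing $M$, writing its Lie algebra as an iterated semidirect product with free Lie algebras, and applying a Lyndon--Hochschild--Serre spectral sequence at each stage.

Our aim is to give a direct proof. Granting Knudsen's theorem, it consists of one identity and one count of monomials (\S\ref{section:stability}). We also prove Knudsen's theorem, by computing the stalks of a complex of sheaves (\S\ref{section:sheaves}), so that no result about configuration spaces is assumed.

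\subsection{Counting monomials}

The homology of the spaces $B_n(M)$ is computed by a differential $\delta$ on a graded polynomial algebra with two sets of variables. Those from $H_c^*(M;\Q^w)$ record single points, and those from $H_c^*(M;\Q)$ record double points. In either case, a variable from $H^j_c$ contributes $j-1$ to the codimension. Odd variables square to zero, so only two kinds of variable can be repeated without raising the codimension.

The first kind are the double point variables from $H^1_c(M;\Q)$. There are $b$ of them, they commute with $\delta$, and they produce the quasi-polynomial. The second kind are the orientations $p$ of the compact orientable components. These lower the codimension, and they are the only obstacle to finite generation over the variables of the first kind. However, $p$ has an odd partner $\bar q$ for which
\[
\delta\,\partial_{\bar q}+\partial_{\bar q}\,\delta=\tfrac12\,\partial_p^2 .
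\]
It follows that every class has a representative of degree at most one in $p$, which removes the obstacle.

\subsection{Earlier work}

The argument combines several existing ideas. The action of $H^1_c(M;\Q)$, the count of monomials when $M$ has no compact component, and the appeal to Hilbert's theorems are from \cite{KMT}.

The complex is Knudsen's \cite{Knudsen}, with earlier cases due to B\"odigheimer--Cohen \cite{BC} and F\'elix--Thomas \cite{FT}, and Lemma \ref{lem:formality} is a version of his formality step. Sheaf resolutions for ordered configuration spaces were used by Getzler \cite{Getzler} and by Petersen \cite{Petersen}, who recovers Knudsen's theorem from them. The closest antecedent of \S\ref{section:sheaves} is Banerjee's resolution by double points on symmetric products \cite{Banerjee}, which gives the complex as the first page of a spectral sequence. Randal-Williams \cite{RW} derived Knudsen's theorem from a space-level form of her idea, and he remarks in \cite[\S2.3]{RW} that results such as Theorem \ref{thm:main} can be established by analyzing the complex. We build the double point resolution out of injective sheaves, which lets us read off the complex itself with no bar construction or degeneration argument.

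Finally, Maguire \cite[Proposition 3.1]{Maguire} and Yameen \cite[Theorem 7]{Yameen} showed that an acyclic subcomplex involving the orientation class can be discarded from the dual complex. Lemma \ref{lem:linear} is a form of their reduction. Yameen used the reduction, together with Theorem \ref{thm:main}, to study the sharpness of the degree bound \cite{Yameen2}. Here it is used to prove the theorem.

\section{Algebraic background}

In this section, we define the complexes used below and record two facts about them.

\subsection{Degrees and signs}

Vector spaces and sheaves are over $\Q$. Complexes are cochain complexes in non-negative degrees, and a graded vector space is a complex with zero differential. We set $\Sym^a(V)=(V^{\otimes a})_{S_a}$, with Koszul signs, so $\Sym(V)$ is polynomial on even variables and exterior on odd ones. The functor $\Sym^a$ preserves quasi-isomorphisms, by the K\"unneth formula and the exactness of coinvariants.

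We write $\overline W$ for the complex $W$ with degrees raised by one and differential negated, and $\bar q\in\overline W$ for the element corresponding to $q\in W$.

\subsection{Koszul complexes}

\begin{definition}\label{def:koszul}
Let $\mu:\Sym^2(V)\to W$ be a chain map. Its \emph{Koszul complex} is $K(V,W)=\Sym(V\oplus\overline W)$, with differential the sum of the one induced by $V$ and $\overline W$ and the operator
\begin{equation}\label{eq:delta}
\delta(v_1\cdots v_a\,u)=\sum_{r<s}\pm\,\overline{\mu(v_rv_s)}\;v_1\cdots\widehat{v_r}\cdots\widehat{v_s}\cdots v_a\,u .
\end{equation}
Here $v_1,\dots,v_a\in V$ and $u\in\Sym(\overline W)$, and the sign is the Koszul sign for moving $v_r$ and $v_s$ to the front.
\end{definition}

Since $\overline\mu$ has odd degree, the two orders of contracting two disjoint pairs give opposite signs, so $\delta^2=0$. Since $\mu$ is a chain map, $\delta$ anticommutes with the induced differential. We give $V$ \emph{weight} $1$ and $\overline W$ weight $2$. The differential preserves weight, and the subcomplex of weight $n$ is
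\[
K_n(V,W)=\bigoplus_{a+2k=n}\Sym^a(V)\otimes\Sym^k(\overline W).
\]

\begin{example}\label{example:point}
Let $V=\Q p$ and $W=\Q q$ lie in degree zero, with $\mu(p^2)=q$. Then $K_0=\Q$ and $K_1=\Q p$. For $m\geq2$, the complex $K_m$ has basis $\{p^m,\bar qp^{m-2}\}$, and $\delta(p^m)=\binom m2\bar qp^{m-2}$, so $K_m$ is acyclic.
\end{example}

\begin{lemma}\label{lem:formality}
The complexes $K_n(V,W)$ and $K_n(H^*V,H^*W)$ have isomorphic cohomology, where the second is formed from the map induced by $\mu$.
\end{lemma}

\begin{proof}
Choose chain maps $\iota:H^*V\to V$ and $\rho:W\to H^*W$ inducing the identity on cohomology. They give chain maps
\[
K_n(V,W)\longleftarrow K_n(H^*V,W)\longrightarrow K_n(H^*V,H^*W)
\]
between the Koszul complexes of $\mu$, of $\mu\circ\Sym^2(\iota)$, and of $\rho\circ\mu\circ\Sym^2(\iota)$. The last of these is the map induced by $\mu$. Filter each complex by the number $k$ of factors of weight $2$. The filtrations are finite and $\delta$ vanishes on their successive quotients. On these quotients, both maps are tensor products of symmetric powers of quasi-isomorphisms, so the five lemma gives the result.
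\end{proof}

\section{Sheaves on symmetric products}\label{section:sheaves}

In this section, we show that a Koszul complex computes the homology of $B_n(M)$. The reason is Example \ref{example:point}, in which the cohomology vanishes as soon as a point is repeated.

\subsection{Compact supports}

We use the following standard facts about sheaves of $\Q$-vector spaces on locally compact Hausdorff spaces \cite[Chapters II and V]{Bredon}.
\begin{enumerate}
\item[(S1)] If $f:X\to Y$ is proper with finite fibers, then $(f_*\cF)_y=\bigoplus_{f(x)=y}\cF_x$ and $H^*_c(Y;f_*\cF)\cong H^*_c(X;\cF)$.
\item[(S2)] The cross product $H_c^*(X;\cF)\otimes H^*_c(Y;\cG)\to H^*_c(X\times Y;\cF\boxtimes\cG)$ is an isomorphism.
\item[(S3)] If the stalks of $\cF$ vanish outside an open set $U\subseteq X$, then $H^*_c(X;\cF)\cong H^*_c(U;\cF|_U)$.
\item[(S4)] One may compute $H^*_c(X;\cF)$ by applying $\Gamma_c$ to any resolution of $\cF$ by sheaves with $H_c^{>0}=0$, for example injective sheaves.
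\item[(S5)] For any topological $m$-manifold $N$ without boundary, Poincar\'e duality gives $H^j_c(N;\Q^w)\cong H_{m-j}(N;\Q)$ and $H^j_c(N;\Q)\cong H_{m-j}(N;\Q^w)$.
\end{enumerate}

\subsection{Resolving the orientation sheaf}

From now on $d$ is even, and
\[
V=H_c^*(M;\Q^w),\qquad W=H^*_c(M;\Q),\qquad K=K(V,W),
\]
where $\mu$ is the cup product associated to $\Q^w\otimes\Q^w=\Q$. Both $V$ and $W$ are finite dimensional by (S5), because $M$ and its orientation double cover are homotopy equivalent to compact manifolds with boundary.

\begin{theorem}[Knudsen \cite{Knudsen}]\label{thm:model}
For all $n$ and $j$, we have
\[
H_{nd-j}(B_n(M);\Q)\cong H^j(K_n).
\]
\end{theorem}

\begin{proof}
Choose an injective resolution $\cV$ of $\Q^w$. Checking on stalks, we see that $\Sym^2(\cV)$ resolves $\Sym^2(\Q^w)=\Q$. Choose a quasi-isomorphism $\mu:\Sym^2(\cV)\to\cW$ to a complex of injective sheaves. The complexes $\Gamma_c\cV$ and $\Gamma_c\cW$ have cohomology $V$ and $W$, and $\mu$ induces the cup product.

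Write points of $M^n/S_n$ as formal sums $\xi=\sum_x m_x\,x$, so that $B_n(M)$ is the open subset on which every $m_x\leq1$. For $a+2k=n$, the map
\[
\pi_{a,k}:M^a\times M^k\to M^n/S_n,\qquad (x,y)\mapsto x_1+\dots+x_a+2y_1+\dots+2y_k,
\]
is a closed embedding into $M^n$ followed by the quotient map, so it is proper with finite fibers. We imitate Definition \ref{def:koszul} by setting
\[
\cK_n=\bigoplus_{a+2k=n}\Big((\pi_{a,k})_*\big(\cV^{\boxtimes a}\boxtimes\overline{\cW}^{\boxtimes k}\big)\Big)_{S_a\times S_k}.
\]
To the differential induced by $\cV$ and $\overline\cW$ we add the operator \eqref{eq:delta}, interpreted as follows. Its $(r,s)$ term restricts to the closed subspace $\{x_r=x_s\}\cong M^{a-2}\times M^{k+1}$, on which $\pi_{a,k}$ agrees with $\pi_{a-2,k+1}$, and then applies $\overline\mu$ to the $r$th and $s$th factors. Since $\mu$ is symmetric, the signed sum descends to the coinvariants.

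We first compute stalks. By (S1), the stalk of $\cK_n$ at $\xi$ is the part of $\Sym\big(\bigoplus_x(\cV_x\oplus\overline\cW_x)\big)$ having weight $m_x$ at each $x$, and $\delta$ contracts only pairs of germs at the same point. Thus
\[
(\cK_n)_\xi\cong\bigotimes_{x:\,m_x>0}K_{m_x}(\cV_x,\cW_x),
\]
compatibly with differentials; in particular, $\cK_n$ is a complex. By Lemma \ref{lem:formality} and Example \ref{example:point}, this stalk is acyclic if some $m_x\geq2$. Otherwise its cohomology is $\bigotimes_x\Q^w_x$, in degree zero. So $\cK_n$ resolves a sheaf whose stalks vanish outside $B_n(M)$. Over $B_n(M)$ only the summand $k=0$ is present, and the sheaf resolved is the descent of $(\Q^w)^{\boxtimes n}$ along the covering $\Conf_n(M)\to B_n(M)$. Because $d$ is even, a product of local orientations does not depend on the order of the factors, so this is the orientation sheaf of $B_n(M)$.

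We next compute sections. Coinvariants of a finite group form a natural direct summand. Hence (S1) and (S2) show that the terms of $\cK_n$ have $H^{>0}_c=0$, and that the cross product is an isomorphism
\[
K_n(\Gamma_c\cV,\Gamma_c\cW)\cong\Gamma_c\cK_n .
\]
It respects $\delta$, since the cross product of two sections restricts on the diagonal to their tensor product. By (S5), (S3), and (S4), we obtain
\[
H_{nd-j}(B_n(M);\Q)\cong H^j_c(B_n(M);\Q^w)\cong H^j\big(K_n(\Gamma_c\cV,\Gamma_c\cW)\big),
\]
and Lemma \ref{lem:formality} identifies the last group with $H^j(K_n)$.
\end{proof}

\section{Stability}\label{section:stability}

In this section, we prove a finiteness property of $H^*(K)$ and deduce Theorem \ref{thm:main}. Superscripts on $V$ and $W$ denote cohomological degree.

\subsection{Finite generation}

Orient each compact orientable component of $M$. These orientations, extended by zero, form a basis $p_1,\dots,p_c$ of $V^0$. The indicator functions $q_1,\dots,q_c\in W^0$ of the same components are linearly independent, and
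\begin{equation}\label{eq:products}
\mu(p_t^2)=q_t,\qquad \mu(p_sp_t)=0\quad\text{for }s\neq t.
\end{equation}
Extend the $p_t$ and the $q_t$ to homogeneous bases of $V$ and $W$. Then $K$ is a graded polynomial algebra on finitely many variables, with differential $\delta$. We write $\partial_x$ for the left derivative with respect to a variable $x$. Let $L\subseteq K$ be the span of the monomials in which each $p_t$ occurs at most once.

\begin{lemma}\label{lem:linear}
Every cocycle in $K$ is cohomologous to a cocycle in $L$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:delta} says that $\delta=\sum_q\bar qD_q$, where $q$ runs over the basis of $W$ and $D_q$ is a second order differential operator with constant coefficients in the variables from $V$. In particular, $\delta$ commutes with each $\partial_{p_t}$. Only $\Sym^2(V^0)$ maps to $W^0$, so \eqref{eq:products} gives $D_{q_t}=\frac12\partial_{p_t}^2$. For $q\neq q_t$, the odd operator $\bar qD_q$ anticommutes with $\partial_{\bar q_t}$. Therefore
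\[
\delta\,\partial_{\bar q_t}+\partial_{\bar q_t}\,\delta=\tfrac12\,\partial_{p_t}^2 .
\]
Given a cocycle $z$, let $y$ be the result of integrating $2\,\partial_{\bar q_t}z$ twice with respect to $p_t$, monomial by monomial. Then
\[
\partial_{p_t}^2\,\delta y=\delta\,\partial_{p_t}^2y=2\,\delta\,\partial_{\bar q_t}z=\partial_{p_t}^2z,
\]
so $z-\delta y$ has degree at most one in $p_t$. Replacing $z$ by $z-\delta y$ does not increase its degree in any other $p_s$, so we may do this for $t=1,\dots,c$ in turn.
\end{proof}

Define the \emph{excess} of a monomial to be its degree minus its weight. The variables from $V^j$ have degree $j$ and weight $1$, and those from $W^j$ have degree $j+1$ and weight $2$. Both therefore have excess $j-1$. The variables from $W^1$ generate a polynomial ring
\[
R=\Sym\big(\overline{W^1}\big)\subseteq K .
\]
Multiplication by $R$ preserves excess, and it commutes with $\delta$ by \eqref{eq:delta}.

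\begin{proposition}\label{prop:finite}
For each integer $e$, the $R$-module $\bigoplus_{n\geq0}H^{n+e}(K_n)$ is finitely generated.
\end{proposition}

\begin{proof}
As an $R$-module, $L$ is generated by those of its monomials that contain no variable from $W^1$. In such a monomial, each variable of non-positive excess occurs at most once. This holds for the variables from $V^0$ by the definition of $L$, and for those from $V^1$ and $W^0$ because they are odd. The finitely many remaining variables have positive excess, so only finitely many of these monomials have excess $e$.

Thus the part of $L$ of excess $e$ is finitely generated over $R$. Since $R$ is Noetherian, so is its submodule of cocycles. By Lemma \ref{lem:linear}, this submodule surjects onto $\bigoplus_nH^{n+e}(K_n)$.
\end{proof}

\subsection{Application to configuration spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
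Put $e=i-|\pi_0(M)|$, so that $\nu_n-i=nd-(n+e)$. By Theorem \ref{thm:model} and Proposition \ref{prop:finite},
\[
\bigoplus_{n\geq0}H_{\nu_n-i}(B_n(M);\Q)\cong\bigoplus_{n\geq0}H^{n+e}(K_n)
\]
is a finitely generated $R$-module, graded by $n$. By (S5), the ring $R$ is polynomial on $\dim H^1_c(M;\Q)=b$ variables, each of which raises $n$ by $2$. The sums over even $n$ and over odd $n$, graded by $\lfloor n/2\rfloor$, are therefore finitely generated graded modules over a polynomial ring on $b$ variables of degree one. By Hilbert's theorem \cite[Theorem 1.11]{Eisenbud}, the graded dimension of such a module eventually agrees with a polynomial of degree at most $b-1$.
\end{proof}

\subsection{Freeness and other spaces}

The proof has two further consequences.

\begin{remark}
If $H_d(M;\Q)=0$, then $V^0=0$, so $\mu$ takes values in $W^{\geq2}$. Hence $K\cong R\otimes K(V,W^0\oplus W^{\geq2})$ as a complex, and the modules above are free. This recovers the freeness statement of \cite{KMT}, proved there using the action of a Weyl algebra.
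\end{remark}

\begin{remark}
Let $X$ be any locally compact Hausdorff space whose total sheaf cohomology $H^*_c(X;\Q)$ is finite dimensional. With $\Q$ in place of $\Q^w$, the complex $\cK_n$ resolves the constant sheaf on $B_n(X)$ extended by zero. The indicator functions of the minimal non-empty compact open subsets form a basis of $H^0_c(X;\Q)$ satisfying \eqref{eq:products}. The same argument then shows that $\dim H_c^{n+e}(B_n(X);\Q)$ is eventually a quasi-polynomial in $n$ of period at most $2$ and degree at most $\dim H^1_c(X;\Q)-1$.
\end{remark}

\end{document}
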